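\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mcv}{\preceq_{\,\mathrm{mcv}}}

\title{Monotone convex order for McKean--Vlasov processes:\\ a proof by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the comparison theorem of Liu and Pag\`es~\cite{LP22} for the real-valued McKean--Vlasov processes
\[
dX_t=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dB_t,\qquad
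dY_t=\beta(t,Y_t,\nu_t)\,dt+\theta(t,Y_t,\nu_t)\,dB_t,
\]
with marginal laws $\mu_t$ and $\nu_t$. Suppose that $b\le\beta$, $|\sigma|\le|\theta|$, and that $b$ and $|\sigma|$ are convex in space and non-decreasing in the measure. The theorem says that monotone convex order between $X_0$ and $Y_0$ then extends to the whole paths, jointly with their marginal laws. We give a short proof, which also covers the symmetric setting. The correlation between the Brownian motions driving $X$ and $Y$ is tuned so that, up to a small error, the path of $X$ stays below a conditional mean of the path of $Y$. One Gronwall estimate controls the error and Jensen's inequality concludes. No Euler scheme, dynamic programming or propagation of convexity is needed.
\end{abstract}

\section{Introduction}

Two integrable real random variables $U$ and $V$ are in \emph{monotone convex order}, written $U\mcv V$, when
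\[
\EE\varphi(U)\le\EE\varphi(V)\quad\text{for all non-decreasing convex }\varphi:\RR\to\RR .
\]
Write $\cP_p(\RR)$ for the probability measures on $\RR$ with a finite moment of order $p$. The order only involves the laws of $U$ and $V$, so we use the same symbol on $\cP_1(\RR)$. By Jensen's inequality, $U\mcv V$ as soon as $U\le\EE[V\,|\,\cG]$ for some $\sigma$-field $\cG$. The converse is a classical result of Strassen, which we apply to the initial values only.

\begin{lem}[{\cite[Theorem 9]{Str65}, see also \cite[Theorem 4.A.5]{SS07}}]\label{strassen}
If $\mu,\nu\in\cP_1(\RR)$ and $\mu\mcv\nu$, there are random variables $\xi$ and $\zeta$, with laws $\mu$ and $\nu$, such that $\xi\le\EE[\zeta\,|\,\xi]$ a.s.
\end{lem}

The comparison of diffusions in this order began with Hajek~\cite{Haj85}, who treated the laws at a fixed time. Related results were later obtained for option prices, by stochastic flows in~\cite{EJS98} and by coupling in~\cite{Hob98}; see~\cite{BLU26} for a recent elementary approach to martingale diffusions at a fixed time. For convex functionals of the whole path, Pag\`es~\cite{Pag16} proves the inequality for the Euler scheme by dynamic programming and then passes to the limit. Liu and Pag\`es carried this method over to McKean--Vlasov equations, with affine drift in~\cite{LP23} and with convex drift in~\cite{LP22}. In the latter case the Euler scheme may fail to preserve monotonicity. They therefore truncate its noise, show that the new scheme preserves monotonicity and convexity, order the marginals by a forward induction and the paths by a backward one, and prove that the scheme converges. Truncated schemes are also the tool in the later papers~\cite{JP23}, on ordinary diffusions, and~\cite{BLL25}, on common noise. Euler schemes and the two inductions are used for graphon systems in~\cite{CDX26}.

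Our purpose is to prove the theorem of~\cite{LP22} directly, by coupling the exact solutions. The closest earlier idea is Hajek's: he dominates one process pathwise by a convex combination of other processes. We dominate $X$ by a conditional expectation of $Y$. The other ingredients are standard. Couplings of diffusions through a random correlation are studied in~\cite{CL24}, and conditioning of It\^o integrals is a basic tool of filtering~\cite[Chapter 5]{LS01}. Estimating the positive part of a difference is the usual way to prove pathwise comparison theorems~\cite{Yam73,IW77}, and the quantity we estimate is a barycentric transport cost in the sense of~\cite{GRST17}. To our knowledge, the choice of correlation~\eqref{rho} and the treatment of the measure argument in Lemma~\ref{coeff} are new.

Fix $T>0$ and $p\in[2,\infty)$, and consider on $[0,T]$ the equations
\begin{align}
dX_t&=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dB_t,&\mu_t&=\PP\circ X_t^{-1},\label{eqX}\\
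dY_t&=\beta(t,Y_t,\nu_t)\,dt+\theta(t,Y_t,\nu_t)\,dB_t,&\nu_t&=\PP\circ Y_t^{-1}.\label{eqY}
\end{align}
Here $B$ is a real Brownian motion independent of $(X_0,Y_0)$, and the coefficients map $[0,T]\times\RR\times\cP_p(\RR)$ to $\RR$. The space $\cP_p(\RR)$ carries the Wasserstein distance $\cW_p(\mu,\nu)$, the infimum of $\|U-V\|_p$ over all pairs $(U,V)$ with marginal laws $\mu$ and $\nu$. The hypotheses are those of~\cite{LP22}.

\medskip
\noindent\textbf{Assumption (I)} $X_0,Y_0\in L^p(\PP)$, and there are constants $L\ge1$ and $\gamma>0$ such that each $f\in\{b,\beta,\sigma,\theta\}$ satisfies, for all values of the arguments,
\begin{align}
|f(t,x,\mu)-f(s,x,\mu)|&\le L\big(1+|x|+\cW_p(\mu,\delta_0)\big)|t-s|^\gamma,\nonumber\\
|f(t,x,\mu)-f(t,y,\nu)|&\le L\big(|x-y|+\cW_p(\mu,\nu)\big).\label{lip}
\end{align}

\noindent\textbf{Assumption (II)}
\begin{enumerate}[(1)]
\item $b$ and $|\sigma|$ are convex in $x$.
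\item $b$ and $|\sigma|$ are non-decreasing in $\mu$ for the order $\mcv$.
\item $b\le\beta$ and $|\sigma|\le|\theta|$.
\item $X_0\mcv Y_0$.
\end{enumerate}

Let $\cC=\cC([0,T],\RR)$, with the supremum norm $\|\cdot\|_{\sup}$ and the pointwise order. A real number is identified with a constant path. We take for granted the standard fact that, under Assumption~(I), both equations have a unique strong solution and $\|X\|_{\sup},\|Y\|_{\sup}\in L^p(\PP)$ (see~\cite[Section 5.1]{Liu19} or~\cite[Theorem 3.3]{Lac18}). By dominated convergence, the flows $(\mu_t)$ and $(\nu_t)$ belong to $\cC([0,T],\cP_p(\RR))$.

\begin{rem}\label{law}
Once the flow $(\mu_t)$ is regarded as given, \eqref{eqX} is an ordinary SDE with Lipschitz coefficients. Any solution of this SDE with initial law $\mu_0$ has the law of $X$, whichever Brownian motion drives it. Moreover $\sigma\,dB=|\sigma|\,d\widetilde B$, where $\widetilde B=\int_0^\cdot\operatorname{sgn}\sigma(s,X_s,\mu_s)\,dB_s$, with $\operatorname{sgn}0=1$, is a Brownian motion by L\'evy's theorem. So replacing $\sigma$ by $|\sigma|$ does not change the law of $X$. The same holds for $Y$ and $\theta$.
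\end{rem}

We can now state the comparison theorem.

\begin{thm}\label{main}
Suppose that Assumptions (I) and (II) hold.
\begin{enumerate}[$(a)$]
\item If $F:\cC\to\RR$ is convex and non-decreasing, then $\EE F(X)\le\EE F(Y)$.
\item Let $G:\cC\times\cC([0,T],\cP_p(\RR))\to\RR$ be such that
\begin{enumerate}[$(i)$]
\item $G(\cdot,\eta)$ is convex and non-decreasing for every $\eta$,
\item $G(\alpha,\eta)\le G(\alpha,\eta')$ whenever $\eta_t\mcv\eta'_t$ for all $t\in[0,T]$.
\end{enumerate}
Then $\EE G\big(X,(\mu_t)_{t\in[0,T]}\big)\le\EE G\big(Y,(\nu_t)_{t\in[0,T]}\big)$.
\end{enumerate}
All these expectations are well defined in $(-\infty,+\infty]$.
\end{thm}

This contains~\cite[Theorem 1.1]{LP22}, where $F$ and $G$ are also required to have polynomial growth of order $r<p$, and $G$ to be continuous in $\eta$. The proof below does not use these conditions. (For ordinary diffusions, $(a)$ is stated without a growth condition in~\cite[Section 2]{JP23}.) The second result of~\cite{LP22} puts the convexity on the larger process.

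\medskip
\noindent\textbf{Assumption (II')} Conditions (1) and (2) of Assumption (II) hold, together with $\beta\le b$, $|\theta|\le|\sigma|$ and $Y_0\mcv X_0$.

\begin{thm}[Symmetric setting]\label{sym}
If Assumptions (I) and (II') hold, both inequalities of Theorem~\ref{main} hold in the reverse direction.
\end{thm}

The plan is the following. Section~\ref{partition} merges the two settings and Section~\ref{scheme} defines the coupling. In Section~\ref{domination} we show that, under this coupling, $X$ lies below the conditional mean of $Y$ up to a small error. Both theorems are deduced in Section~\ref{conclusion}. Appendix~A contains a routine computation of a conditional expectation.

\subsection{Convex partitioning: one assumption for both theorems}\label{partition}

As in~\cite{Pag16}, it is convenient to ask only that the coefficients be separated by convex functions.

\medskip
\noindent\textbf{Assumption (II*)} $X_0\mcv Y_0$, and there are functions $\kappa_1,\kappa_2$ which satisfy~\eqref{lip}, are convex in $x$ and non-decreasing in $\mu$ for $\mcv$, and are such that
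\[
b\le\kappa_1\le\beta,\qquad|\sigma|\le\kappa_2\le|\theta|.
\]

Assumption (II) implies (II*), with $(\kappa_1,\kappa_2)=(b,|\sigma|)$. With the same choice, Assumption (II') implies (II*) for the pair $(Y,X)$. It therefore suffices to prove the conclusions of Theorem~\ref{main} under (I) and (II*), which we assume from now on. By Remark~\ref{law} we also assume $\sigma\ge0$ and $\theta\ge0$.

\subsection{The coupling scheme}\label{scheme}

Take a pair $(\xi,\zeta)$ given by Lemma~\ref{strassen} for $\mu_0\mcv\nu_0$, and two Brownian motions $W,W'$, with $(\xi,\zeta)$, $W$, $W'$ independent. Let $(\cF_t)$ be the augmented filtration they generate, and let $\cG$ be the $\sigma$-field generated by $\xi$ and the whole path of $W$.

For a continuous process $Z$ with $\|Z\|_{\sup}\in L^p(\PP)$, let $\widehat Z$ be the barycentre in $\cC$ of the conditional law of $Z$ given $\cG$. It is a continuous process with $\|\widehat Z\|_{\sup}\in L^p(\PP)$ and
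\[
\widehat Z_t=\EE[Z_t\,|\,\cG].
\]
If $Z$ is adapted, so is $\widehat Z$. Indeed, the increments of $W$ after $t$ are independent of $\cF_t$, so that $\widehat Z_t=\EE[Z_t\,|\,\xi,(W_s)_{s\le t}]$.

We realise $X$ as the solution of
\[
dX_t=b_t\,dt+\sigma_t\,dW_t,\quad X_0=\xi,\qquad\text{where } b_t=b(t,X_t,\mu_t),\quad\sigma_t=\sigma(t,X_t,\mu_t).
\]
We shall drive $Y$ by a Brownian motion having a $\cG$-measurable correlation $\rho_t$ with $W$. The volatility of $\widehat Y$ is then $\rho_t$ times the conditional mean of the volatility of $Y$, and we choose $\rho_t$ to bring it as close as possible to $\sigma_t$. As $Y$ itself depends on $\rho$, we update $\rho$ only at the times $t_m=mT/M$, where $M\ge1$ is an integer.

Precisely, we construct a Brownian motion $B^M$ and the solution $Y^M$ of
\[
dY^M_t=\beta_t\,dt+\theta_t\,dB^M_t,\quad Y^M_0=\zeta,\qquad\text{where }\beta_t=\beta(t,Y^M_t,\nu_t),\quad\theta_t=\theta(t,Y^M_t,\nu_t),
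\]
one interval at a time, starting from $B^M_0=0$. Suppose that they are defined on $[0,t_m]$. For $t\in[t_m,t_{m+1})$ set
\begin{equation}\label{rho}
\rho_t=1\wedge\frac{\sigma_{t_m}}{\widehat\theta_{t_m}},\qquad dB^M_t=\rho_t\,dW_t+\sqrt{1-\rho_t^2}\,dW'_t,
\end{equation}
with $\rho_t=1$ if $\widehat\theta_{t_m}=0$. The variable $\rho_t\in[0,1]$ is measurable with respect to both $\cF_{t_m}$ and $\cG$. By L\'evy's theorem $B^M$ is an $(\cF_t)$-Brownian motion on $[0,t_{m+1}]$, and solving the equation extends $Y^M$ to this interval.

By Remark~\ref{law}, $X$ has the law of the solution of~\eqref{eqX}, and \emph{$Y^M$ has exactly the law of $Y$, for every $M$}. By Assumption (I), the processes $(b_t)$, $(\sigma_t)$, $(\beta_t)$, $(\theta_t)$ are continuous, with suprema in $L^p(\PP)$. The law of each of them does not depend on $M$, so dominated convergence gives
\begin{equation}\label{eps}
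\varepsilon_M\coloneqq\sup_{|t-s|\le T/M}\big(\|\sigma_t-\sigma_s\|_p+\|\theta_t-\theta_s\|_p\big)\longrightarrow0\quad\text{as }M\to\infty .
\end{equation}

\section{Pathwise domination for the coupling scheme}\label{domination}

Fix $M$, write $\widehat Y$ for the conditional mean of $Y^M$, and set
\[
D_t=X_t-\widehat Y_t,\qquad\ell(t)=\|D_t^+\|_p,\qquad\Delta_M=\sup_{t\in[0,T]}D_t^+ .
\]
The function $\ell$ is finite and continuous, and $X\le\widehat Y+\Delta_M$ on $[0,T]$. Everything rests on the next estimate.

\begin{prop}\label{key}
There is a constant $C$, depending only on $p$, $L$ and $T$, such that $\EE\Delta_M\le C\varepsilon_M$.
\end{prop}

\subsection{Coefficients of the conditional mean}

Conditioning on $\cG$ removes the integral against $W'$. This standard fact is checked in Appendix~A.

\begin{lem}\label{proj}
Almost surely, for all $t\in[0,T]$,
\[
\widehat Y_t=\EE[\zeta\,|\,\xi]+\int_0^t\widehat\beta_s\,ds+\int_0^t\rho_s\widehat\theta_s\,dW_s .
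\]
\end{lem}

The second lemma is the only place where $\kappa_1$ and $\kappa_2$ are used.

\begin{lem}\label{coeff}
Almost surely, for all $t\in[0,T]$,
\[
b_t-\widehat\beta_t\le L\big(|D_t|+\ell(t)\big)\qquad\text{and}\qquad\sigma_t-\widehat\theta_t\le L\big(|D_t|+\ell(t)\big).
\]
\end{lem}

\begin{proof}
By continuity we may fix $t$. Let $\mu'_t$ be the law of $X_t\wedge\widehat Y_t$. Since $X_t-X_t\wedge\widehat Y_t=D_t^+$ and $X_t\wedge\widehat Y_t\le\EE[Y^M_t\,|\,\cG]$, we have
\[
\cW_p(\mu_t,\mu'_t)\le\ell(t)\qquad\text{and}\qquad\mu'_t\mcv\nu_t .
\]
Hence
\begin{align*}
b_t\le\kappa_1(t,X_t,\mu_t)
&\le\kappa_1(t,\widehat Y_t,\mu'_t)+L\big(|D_t|+\ell(t)\big)&&\text{(by \eqref{lip})}\\
&\le\kappa_1(t,\widehat Y_t,\nu_t)+L\big(|D_t|+\ell(t)\big)&&\text{(monotonicity in $\mu$)}\\
&\le\EE\big[\kappa_1(t,Y^M_t,\nu_t)\,\big|\,\cG\big]+L\big(|D_t|+\ell(t)\big)&&\text{(convexity in $x$)}\\
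&\le\widehat\beta_t+L\big(|D_t|+\ell(t)\big)&&\text{(as $\kappa_1\le\beta$).}
\end{align*}
The same chain with $(\sigma,\kappa_2,\theta)$ in place of $(b,\kappa_1,\beta)$ gives the second inequality.
\end{proof}

\subsection{Gronwall estimate for the positive part}

\begin{proof}[Proof of Proposition~\ref{key}]
{\sc Step 1} (\emph{Dynamics of $D$}). By Lemma~\ref{proj} and the choice of $(\xi,\zeta)$,
\[
D_0\le0,\qquad dD_t=u_t\,dt+v_t\,dW_t,\qquad\text{where } u_t=b_t-\widehat\beta_t,\quad v_t=\sigma_t-\rho_t\widehat\theta_t .
\]
For $t\in[t_m,t_{m+1})$ let $e_t=|\sigma_t-\sigma_{t_m}|+|\widehat\theta_t-\widehat\theta_{t_m}|$. Conditional expectation is a contraction of $L^p$, so $\|e_t\|_p\le\varepsilon_M$. The choice~\eqref{rho} gives $v_{t_m}=(\sigma_{t_m}-\widehat\theta_{t_m})^+$. As $\rho$ is constant on the interval and lies in $[0,1]$,
\[
|v_t|\le(\sigma_{t_m}-\widehat\theta_{t_m})^++e_t\le(\sigma_t-\widehat\theta_t)^++2e_t .
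\]
Set $R_t=L\big(D_t^++\ell(t)\big)+2e_t$. By Lemma~\ref{coeff} and $L\ge1$,
\begin{equation}\label{R}
\max\big(D_t,\,u_t,\,|v_t|\big)\le R_t\ \text{ on }\{D_t>0\},\qquad\text{and}\qquad\|R_t\|_p\le2L\big(\ell(t)+\varepsilon_M\big).
\end{equation}

\smallskip
\noindent{\sc Step 2} (\emph{Gronwall's lemma}). Apply It\^o's formula to $x\mapsto(x^+)^p$. (For $p=2$ it holds with second derivative $2\cdot\mathbf 1_{\{x>0\}}$, by the It\^o--Tanaka and occupation times formulas~\cite[Chapter VI, \S1]{RY99}.) With $N$ a continuous local martingale starting from $0$, we get from~\eqref{R}
\[
(D_t^+)^p=\int_0^t\mathbf 1_{\{D_s>0\}}\Big(pD_s^{p-1}u_s+\tfrac{p(p-1)}2D_s^{p-2}v_s^2\Big)ds+N_t\le p^2\int_0^tR_s^p\,ds+N_t .
\]
Let $K=p^2(4L)^p$. Localising $N$ and using Fatou's lemma, we obtain for every stopping time $\tau\le t$
\begin{equation}\label{stop}
\EE(D_\tau^+)^p\le p^2\int_0^t\|R_s\|_p^p\,ds\le K\int_0^t\big(\ell(s)^p+\varepsilon_M^p\big)\,ds .
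\end{equation}
For $\tau=t$ the left-hand side is $\ell(t)^p$, so Gronwall's lemma yields $\ell(t)^p+\varepsilon_M^p\le e^{Kt}\varepsilon_M^p$. Inserting this in~\eqref{stop}, we find $\EE(D_\tau^+)^p\le e^{KT}\varepsilon_M^p$ for every stopping time $\tau\le T$.

\smallskip
\noindent{\sc Step 3} (\emph{Maximal inequality}). For $\lambda>0$, take $\tau=T\wedge\inf\{t:D_t\ge\lambda\}$. Then $D_\tau\ge\lambda$ on $\{\Delta_M\ge\lambda\}$, so
\[
\PP(\Delta_M\ge\lambda)\le1\wedge\big(e^{KT}\varepsilon_M^p\lambda^{-p}\big).
\]
Integration over $\lambda\in(0,\infty)$ gives $\EE\Delta_M\le\frac p{p-1}\,e^{KT/p}\,\varepsilon_M$.
\end{proof}

\section{Monotone convex order on the path space}\label{conclusion}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sym}]
By Section~\ref{partition}, we have to prove $(a)$ and $(b)$ under Assumptions (I) and (II*).

\smallskip
\noindent$(a)$ For $\alpha\in\cC$, the function $s\mapsto F(\alpha+s)$ is finite and convex on $\RR$, hence continuous and bounded below by an affine function. If $\|\alpha'-\alpha\|_{\sup}\le s$, then $F(\alpha-s)\le F(\alpha')\le F(\alpha+s)$, so $F$ is continuous. Moreover, for some $c\ge0$,
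\begin{equation}\label{lower}
F(\alpha)\ge F\big(-\|\alpha\|_{\sup}\big)\ge-c\,\big(1+\|\alpha\|_{\sup}\big).
\end{equation}
In particular $\EE F(X)$ and $\EE F(Y)$ are well defined in $(-\infty,+\infty]$.

Since $X-\Delta_M\le\widehat Y$, monotonicity and Jensen's inequality for the continuous convex functional $F$ give
\[
F(X-\Delta_M)\le F(\widehat Y)\le\EE\big[F(Y^M)\,\big|\,\cG\big].
\]
As $Y^M$ has the law of $Y$, it follows that
\[
\EE F(X-\Delta_M)\le\EE F(Y)\qquad\text{for every }M .
\]
The process $X$ does not depend on $M$. By Proposition~\ref{key} and~\eqref{eps}, $\Delta_M\to0$ in $L^1$, and a.s.\ along a subsequence. The variables $F(X-\Delta_M)+c\,(1+\|X\|_{\sup}+\Delta_M)$ are non-negative by~\eqref{lower}. Fatou's lemma, applied to them along this subsequence, gives $\EE F(X)\le\EE F(Y)$.

\smallskip
\noindent$(b)$ Part $(a)$ with $F(\alpha)=\varphi(\alpha_t)$, for $\varphi$ convex and non-decreasing, shows that $\mu_t\mcv\nu_t$ for every $t$. Applying $(a)$ to $F=G\big(\cdot,(\mu_t)_{t\in[0,T]}\big)$, and then condition $(ii)$, we conclude that
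\[
\EE G\big(X,(\mu_t)_{t\in[0,T]}\big)\le\EE G\big(Y,(\mu_t)_{t\in[0,T]}\big)\le\EE G\big(Y,(\nu_t)_{t\in[0,T]}\big).\qedhere
\]
\end{proof}

\section*{\large Appendix A. Proof of Lemma~\ref{proj}}

\begin{proof}
Both sides are continuous, so we may fix $t$. We condition each term of $Y^M_t=\zeta+\int_0^t\beta_s\,ds+\int_0^t\theta_s\,dB^M_s$ on $\cG$. The first gives $\EE[\zeta\,|\,\xi]$, because $W$ is independent of $(\xi,\zeta)$. The second gives $\int_0^t\widehat\beta_s\,ds$ by Fubini's theorem.

For the third, let $t_m\le s<s'\le t_{m+1}$. The variables $\rho_s$ and $W_{s'}-W_s$ are $\cG$-measurable, while $W'_{s'}-W'_s$ is centred and independent of $\cF_s\vee\cG$. Therefore
\[
\EE\big[\theta_s(B^M_{s'}-B^M_s)\,\big|\,\cG\big]=\rho_s\widehat\theta_s\,(W_{s'}-W_s).
\]
Sum this identity over a subdivision of $[0,t]$ that contains the points $t_m\le t$, and let the mesh tend to $0$. The processes $(\theta_s)$ and $(\widehat\theta_s)$ are continuous and adapted, with suprema in $L^2$. So the Riemann sums converge in $L^2$, to $\int_0^t\theta_s\,dB^M_s$ inside the conditional expectation and to $\int_0^t\rho_s\widehat\theta_s\,dW_s$ on the right. Conditional expectation is continuous on $L^2$, and the lemma follows.
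\end{proof}

\end{document}
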